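# A short proof of the classification of canonical curves with almost minimal apolarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a non-hyperelliptic curve of genus $g\ge5$ over an algebraically closed field. Its apolarity $\operatorname{ap}(C)$ is the least number of divided power cubes needed to write the cubic dual to a general Artinian reduction of its canonical ring. Ballico, Casnati and Notari classified the curves with $\operatorname{ap}(C)=g-1$, using Schreyer's theorem on the second syzygies of canonical curves and the structure theory of surfaces of almost minimal degree. We give a short proof, in every characteristic, which uses neither. The equations of the surface containing $C$ are read off from the Koszul relations among the quadrics through $C$.

## 0. Introduction and notation

Fix an algebraically closed field $k$, of any characteristic, and a smooth projective non-hyperelliptic curve $C$ of genus $g\ge5$ over $k$. We identify $C$ with its canonical model in $\mathbb P^{g-1}$.

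The quotient of the canonical ring by two general linear forms is Artinian Gorenstein with Hilbert function $(1,g-2,g-2,1)$. By Macaulay duality it corresponds to a divided power cubic in $g-2$ variables. These cubics were studied by Iliev and Ranestad in [I–R]. The *apolarity* $\operatorname{ap}(C)$ is the least number of cubes of linear forms needed to write such a cubic. Its smallest value was treated by De Poi and Zucconi [DP–Z] over $\mathbb C$, and in [B–C–N] over any $k$.

**Theorem A.** *One has $\operatorname{ap}(C)\ge g-2$, with equality if and only if $C$ is trigonal or isomorphic to a plane quintic.*

Our subject is the next value, which is the main result of [B–C–N].

**Theorem B** (Ballico–Casnati–Notari). *One has $\operatorname{ap}(C)=g-1$ if and only if one of the following holds.*

*i) $C$ is bielliptic, that is, it has a map of degree $2$ onto an elliptic curve.*

*ii) $g\le10$ and $C$ is birational to a plane sextic whose singularities are $10-g$ double points, possibly infinitely near, in almost general position.*

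*iii) $g=9$ and $C$ is isomorphic to a complete intersection of an integral quadric and an integral quartic in $\mathbb P^3$.*

The difficulty is to pass from $g-1$ points in a linear section to a surface through $C$. In [B–C–N] this is done by computing the Betti number $\beta_{2,4}$ of $C$ and quoting Schreyer's classification of canonical curves according to that number ([Sch], Theorem 4.1). The surface is then identified through the results of Brodmann–Schenzel [B–S] and Hidaka–Watanabe [H–W]. Over $\mathbb C$, Aprodu, Bruno and Sernesi [A–B–S] later characterized the curves on such surfaces by their second syzygy scheme. Their proof relies on the Schreyer–Voisin theorem on property $N_2$ and on the scrolls of tetragonal curves.

We construct the surface directly. Let $U$ be the span of those pencils of quadrics through $C$ whose Koszul relation is a combination of linear syzygies. This space depends only on $C$, but it can be computed in any Artinian reduction. If $g\ge6$ and $\operatorname{ap}(C)=g-1$, a few lines show that it restricts to the space of quadrics through the $g-1$ points. Hence the zero set of $U$ meets a general subspace of codimension $2$, and so contains a surface. The curve is a quadric section of this surface, and adjunction gives the list.

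No Betti table is computed, and we never need to know that the surface is normal or arithmetically Cohen–Macaulay. Besides Macaulay duality and the material of [Ha], we use Petri's theorem and three standard facts on surfaces: resolution of singularities, Mori's description of extremal rays, and the anticanonical map of a blown up plane.

Several ingredients come from earlier work. Vermeire [Ve] introduced the condition $K_2$, that all Koszul relations be generated by linear syzygies, and restricted it to linear subspaces. We test it one pencil at a time. The fact that a quadric absent from the linear syzygies has minimal Koszul relations is used in [B–C–N] and [A–B–S]. Our proof of Theorem A follows [DP–Z], and Lemma 1.6 includes a variant of Lemma 4.1 of [B–C–N]. Proposition 3.2 is the usual first step of adjunction theory (see [Be–So]). The new step is the intrinsic description of $U$ in Proposition 4.3, which replaces Schreyer's theorem.

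Section 1 contains the linear algebra of apolarity and the proof of Theorem A. Section 2 collects the facts on surfaces. Section 3 relates the curves of Theorem B to surfaces in canonical space. Section 4 constructs $U$ and proves Theorem B.

### Notation

We set $n:=g-2\ge3$. The coordinate ring of $\mathbb P^{g-1}$ is $T$, and $I\subseteq T$ is the ideal of $C$. The letter $H$ always denotes a linear subspace $\{h_1=h_2=0\}$ of codimension $2$ disjoint from $C$. A bar denotes restriction to $H$. Thus $\bar T=T/(h_1,h_2)=k[x_1,\dots,x_n]$, and $\bar I$ is the image of $I$. The coordinate points of $H$ are $E_1,\dots,E_n$. For a finite set $\Gamma\subseteq H$, we write $W_\Gamma\subseteq\bar T_2$ for the space of quadrics vanishing on $\Gamma$.

By Bertini's theorem, in any characteristic, a general $H$ meets a given integral non-degenerate surface of degree $d$ in $d$ distinct points, and these span $H$.

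## 1. Apolarity and sets of points

We use the theorem of Noether, Enriques, Babbage and Petri in the following form, valid in every characteristic (see [SD]).

**Theorem 1.1.** *We have $T/I=\bigoplus_{d\ge0}H^0(C,\omega_C^d)$. If $C$ is trigonal or isomorphic to a plane quintic, the quadrics through $C$ cut out an integral surface of degree $g-2$. Otherwise $I$ is generated by quadrics.* ∎

In particular $T/I$ is Gorenstein, $h_1,h_2$ is a regular sequence on it, and $\bar T/\bar I$ has Hilbert function $(1,n,n,1)$. Counting dimensions, we find that restriction is an isomorphism
$$I_2\xrightarrow{\ \sim\ }\bar I_2,\qquad \dim I_2=\binom n2. \tag{1.2}$$

A divided power cubic is the same thing as a linear functional on $\bar T_3$. A linear form of the divided power algebra is a vector $v\in k^n$, and its cube $v^{[3]}$ is evaluation at $v$ (see [I–K], Appendix A). Thus each point of $H$ has a cube, defined up to a scalar.

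The cubic $f=f_H$ attached to $C$ and $H$ is the functional with kernel $\bar I_3$, again defined up to a scalar. Macaulay duality ([I–K], Lemma 2.12) says that for $q\in\bar T_d$ with $d\le3$,
$$q\in\bar I\iff f(q\,\bar T_{3-d})=0. \tag{1.3}$$
By definition, $\operatorname{ap}(C)$ is the least $s$ such that $f_H$ is a sum of $s$ cubes for general $H$. Since $k$ is algebraically closed, we may equally allow linear combinations of cubes.

**Lemma 1.4.** *Suppose that $f$ is a linear combination of the cubes of the points of a finite set $\Gamma\subseteq H$. Then $\Gamma$ spans $H$ and $W_\Gamma\subseteq\bar I_2$. If $\bar I_2$ has no common zero in $H$, then $|\Gamma|\ge n+1$.*

*Proof.* By (1.3), the linear and quadratic forms vanishing on $\Gamma$ lie in $\bar I$. Since $\bar I_1=0$, the first assertion follows. If $|\Gamma|=n$, we may assume $\Gamma=\{E_1,\dots,E_n\}$. Then $W_\Gamma=\langle x_ix_j\mid i<j\rangle$ equals $\bar I_2$ by (1.2), so $\bar I_2$ has common zeros. ∎

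We can now prove Theorem A.

**Theorem 1.5.** *One has $\operatorname{ap}(C)\ge n$, with equality if and only if $C$ is trigonal or isomorphic to a plane quintic.*

*Proof.* Lemma 1.4 gives the inequality. If $I$ is generated by quadrics, then $\bar I_2$ has no common zero because $H\cap C=\emptyset$, so the inequality is strict.

If $C$ is trigonal or a plane quintic, a general $H$ meets the surface of Theorem 1.1 in $n$ independent points, say $E_1,\dots,E_n$. Then $\bar I_2=\langle x_ix_j\mid i<j\rangle$ by (1.2). Hence $f$ kills every monomial other than the $x_i^3$, and is a combination of the cubes of the $E_i$. ∎

The next lemma will serve for both directions of Theorem B.

**Lemma 1.6.** *Let $\Gamma$ be a set of $n+1$ points spanning $H$. Then $\dim W_\Gamma=\binom n2-1$. Assume moreover that $W_\Gamma\subseteq\bar I_2$ and that no point of $\Gamma$ is a common zero of $\bar I_2$. Then:*

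*a) in suitable coordinates, $W_\Gamma$ is spanned by the quadrics $x_i(x_j-x_l)$ with $i,j,l$ distinct;*

*b) the set of common zeros of $W_\Gamma$ is $\Gamma$;*

*c) $f$ is a linear combination of the cubes of the points of $\Gamma$.*

*Proof.* Choose coordinates with $\Gamma=\{E_1,\dots,E_n,p\}$. Then $W_\Gamma$ consists of the quadrics $\sum_{i<j}a_{ij}x_ix_j$ with $\sum_{i<j} a_{ij}p_ip_j=0$. This condition is non-trivial because $p$ has at least two non-zero coordinates, which gives the dimension.

Now make the further assumptions, and suppose that a coordinate of $p$ vanishes, say $p_n=0$. Then $x_ix_n\in W_\Gamma\subseteq\bar I$ for all $i<n$, whence
$$f(x_nq)=f(x_n^3)\,q(E_n)\qquad\text{for all }q\in\bar T_2.$$
Since $x_n\notin\bar I$, (1.3) gives $f(x_n^3)\ne0$. Thus every $q\in\bar I_2$ vanishes at $E_n$, a contradiction. After rescaling we therefore have $p=(1,\dots,1)$.

It follows that $W_\Gamma$ is spanned by the differences of square-free quadratic monomials. One can pass from any such monomial to any other by changing one index at a time, which proves a).

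At a common zero of $W_\Gamma$, all products $x_ix_j$ with $i\ne j$ have the same value. If that value is $0$, the point is some $E_i$. Otherwise all its coordinates are equal, because $n\ge3$. This proves b).

Finally, for $j\ne l$ the number $c_i:=f(x_i\cdot x_jx_l)$ depends only on $i$, since $W_\Gamma\subseteq\bar I$. Taking $i,j,l$ distinct shows that $c_i=c_j$. Hence $f-c_1p^{[3]}$ kills every monomial other than the $x_i^3$, which proves c). ∎

## 2. Weak del Pezzo surfaces

The results of this section are classical and hold in every characteristic. Let $X$ be a smooth projective surface with canonical divisor $K$. The first statement is the cone theorem combined with the list of extremal rays on a surface ([Mo], Chapters 1 and 2).

**Theorem 2.1.** *Let $L$ be a nef divisor on $X$ such that $K+L$ is not nef. Then $(K+L)\cdot F<0$ for a curve $F$ which is a $(-1)$-curve, a fibre of a $\mathbb P^1$-bundle structure $X\to B$, or a line in $X\cong\mathbb P^2$.* ∎

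**Lemma 2.2.** *If $-K$ is nef and $K^2>0$, then $X$ is $\mathbb F_0$, $\mathbb F_2$, or the blow up of $\mathbb P^2$ at $9-K^2$ possibly infinitely near points.*

*Proof.* The hypotheses exclude smooth rational curves of self-intersection less than $-2$, and they persist when a $(-1)$-curve is contracted. Contract such curves until none is left, obtaining a surface $Y$. By Theorem 2.1 with $L=0$, either $Y=\mathbb P^2$ and we are done, or $Y$ is a $\mathbb P^1$-bundle over a curve $B$.

In the second case $8(1-g(B))=K_Y^2>0$, so $Y$ is $\mathbb F_0$ or $\mathbb F_2$. If $X\ne Y$, then $X$ dominates the blow up of $Y$ at a point lying on no $(-2)$-curve. Contracting the strict transform of the fibre through that point gives $\mathbb F_1$, which dominates $\mathbb P^2$. ∎

**Definition 2.3.** Let $X$ be obtained from $\mathbb P^2$ by blowing up successively $p_1,\dots,p_r$, with $r\le6$. These points are *in almost general position* if no line passes through four of them, and no $p_j$ lies on an exceptional curve which has self-intersection $-2$ when $p_j$ is blown up.

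The usual third condition, on seven points of a conic, is vacuous in this range. If either condition fails, then $X$ contains a smooth rational curve of self-intersection less than $-2$. So the points are in almost general position whenever $-K$ is nef.

**Theorem 2.4** (see [De]). *If $X$ is the blow up of $\mathbb P^2$ at $r\le6$ points in almost general position, then $|-K|$ has no base points and maps $X$ birationally onto a surface of degree $9-r$ in $\mathbb P^{9-r}$.* ∎

On such a blow up $-K=3\ell-\sum e_i$, where $\ell$ is the pull back of a line and the $e_i$ are the total transforms of the exceptional divisors.

## 3. Canonical curves on surfaces

We first find a surface through each of the curves in the list.

**Proposition 3.1.** *If $C$ satisfies i), ii) or iii) of Theorem B, then it lies on an integral surface of degree $g-1$ in $\mathbb P^{g-1}$.*

*Proof.* i) Let $\pi\colon C\to E$ be the double cover, and define a line bundle $M$ on $E$ by $M^{-1}=\pi_*\mathcal O_C/\mathcal O_E$. Taking Euler characteristics gives $\deg M=g-1$. By duality, $\pi_*\omega_C\cong(\pi_*\mathcal O_C)^\vee$ contains $M$. The resulting non-zero map $\pi^*M\to\omega_C$ is an isomorphism, since the degrees agree.

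Thus $H^0(M)$ is a hyperplane in $H^0(\omega_C)$. Projection from the corresponding point maps $C$ onto the curve $E\subseteq\mathbb P^{g-2}$ embedded by $M$. The cone over this curve is the required surface.

ii) Let $X$ be the blow up of $\mathbb P^2$ at the $10-g$ double points. The strict transform of the sextic is $C$, and its class is $6\ell-2\sum e_i=-2K$. Hence $\omega_C=\mathcal O_C(-K)$. The restriction $H^0(X,-K)\to H^0(\omega_C)$ has kernel $H^0(X,K)=0$, and both spaces have dimension $g$. So the surface of Theorem 2.4 contains the canonical model of $C$.

iii) Here $\omega_C=\mathcal O_C(2)$, and the $9$-dimensional space of sections of $\mathcal O(2)$ on the quadric injects into $H^0(\omega_C)$. It embeds the quadric as a surface of degree $8$ containing the canonical model of $C$. ∎

In the other direction it is enough to treat quadric sections.

**Proposition 3.2.** *Suppose that $C=S\cap Q$ as schemes, where $S\subseteq\mathbb P^{g-1}$ is an integral surface and $Q$ is a quadric. Then $C$ satisfies i), ii) or iii) of Theorem B.*

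*Proof.* Since $C$ is a smooth Cartier divisor on $S$, the surface is smooth along $C$. Take a resolution $X\to S$ which is an isomorphism over the smooth locus (see [Li]). By Castelnuovo's criterion we may assume that it contracts no $(-1)$-curve. Let $L$ be the pull back of a hyperplane. Then $C\in|2L|$, and the equalities $L\cdot C=2g-2=(K+C)\cdot C$ give
$$L^2=g-1,\qquad (K+L)\cdot L=0. \tag{3.2.1}$$

Suppose first that $K+L$ is not nef. Take $F$ as in Theorem 2.1, so that $0\le L\cdot F<-K\cdot F$. Then $F$ is not a $(-1)$-curve, for it would be contracted in $S$. Also $X\ne\mathbb P^2$, for there (3.2.1) would force $K+L=0$. So $F$ is a fibre of a $\mathbb P^1$-bundle $X\to B$, and $-K\cdot F=2$.

The Hodge index theorem excludes $L\cdot F=0$, so $L\cdot F=1$. Now $K+2L$ has degree $0$ on the fibres, hence is pulled back from $B$. By (3.2.1),
$$0=(K+2L)^2=K^2=8(1-g(B)).$$
Thus $B$ is elliptic. As $C\cdot F=2$, we are in case i).

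Suppose now that $K+L$ is nef, so that $(K+L)^2\ge0$. By (3.2.1) and the Hodge index theorem, $K+L$ is numerically trivial. Hence Lemma 2.2 applies, with $K^2=g-1$. Numerical and linear equivalence agree on the surfaces listed there, so $C\in|-2K|$.

If $X$ is a blow up of $\mathbb P^2$, there are $10-g$ centres, and they are in almost general position since $-K$ is nef. The class of $C$ is $6\ell-2\sum e_i$. So its image is a sextic with a double point at each centre and no other singularity. This is case ii).

If $X$ is $\mathbb F_0$ or $\mathbb F_2$, it is the minimal resolution of an integral quadric in $\mathbb P^3$, and $-K$ is the pull back of $\mathcal O(2)$. The curve $C$ misses the $(-2)$-curve, if there is one. It is therefore cut out on the quadric by a quartic, which is integral because $C$ is. This is case iii). ∎

## 4. Curves with apolarity $g-1$

Going from a surface to a sum of cubes takes only a count of quadrics.

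**Proposition 4.1.** *If $C$ lies on an integral surface $S\subseteq\mathbb P^{g-1}$ of degree $g-1$, then $\operatorname{ap}(C)=g-1$.*

*Proof.* For general $H$, the set $\Gamma=S\cap H$ consists of $n+1$ points spanning $H$. Let $V\subseteq I_2$ be the space of quadrics containing $S$. By (1.2) it injects into $W_\Gamma$, which has dimension $\dim I_2-1$. So $V\ne I_2$.

Since $\deg C=2\deg S$, Bézout's theorem shows that no $Q\in I_2\setminus V$ has a zero on $S\setminus C$. In particular no such $Q$ has a zero on $\Gamma$. Thus $V$ is the hyperplane of $I_2$ defined by vanishing at any one point of $\Gamma$, and by dimension $W_\Gamma=\bar V\subseteq\bar I_2$.

Lemma 1.6 now applies. By c), $f$ is a sum of $n+1$ cubes. By b), $\bar I_2$ has no common zero, so Lemma 1.4 shows that fewer cubes do not suffice. ∎

We turn to the construction of the surface. Assume that $I$ is generated by quadrics. The spaces of syzygies with coefficients of degree $d$, before and after restriction to $H$, are
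$$Z_d:=\ker\,(T_d\otimes I_2\to T_{d+2}),\qquad \bar Z_d:=\ker\,(\bar T_d\otimes\bar I_2\to\bar T_{d+2}).$$
Two quadrics $P,Q\in I_2$ have the Koszul relation
$$\kappa(P,Q):=P\otimes Q-Q\otimes P\in Z_2.$$
Call a two-dimensional subspace $\langle P,Q\rangle\subseteq I_2$ a *redundant pencil* if $\kappa(P,Q)\in T_1Z_1$. This does not depend on the chosen basis. We define
$$U:=\text{the sum of all redundant pencils in }I_2.$$
This definition makes no reference to $H$. Redundant pencils in $\bar I_2$ are defined in the same way, using $\bar T_1\bar Z_1$.

**Lemma 4.2.** *Let $I$ be generated by quadrics. For every $H$, a pencil in $I_2$ is redundant if and only if its restriction to $H$ is redundant.*

*Proof.* Put $Z=\bigoplus Z_d$. Since $h_1,h_2$ is a regular sequence on $T/I$, we have $\operatorname{Tor}_i^T(T/I,\bar T)=0$ for $i>0$. Hence the exact sequence
$$0\to Z\to T\otimes I_2\to T\to T/I\to0$$
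stays exact after tensoring with $\bar T$. So $Z_1\to\bar Z_1$ is surjective, and the kernel of $Z_2\to\bar Z_2$ is $h_1Z_1+h_2Z_1\subseteq T_1Z_1$. The preimage of $\bar T_1\bar Z_1$ in $Z_2$ is therefore $T_1Z_1$. ∎

**Proposition 4.3.** *Let $g\ge6$ and let $I$ be generated by quadrics. Suppose that $f_H$ is a linear combination of the cubes of a set $\Gamma\subseteq H$ of $g-1$ points. Then $\bar U=W_\Gamma$.*

*Proof.* The space $\bar I_2$ has no common zero, so Lemmas 1.4 and 1.6 apply. In particular $\Gamma$ spans $H$, and $W:=W_\Gamma$ is a hyperplane in $\bar I_2$. By (1.2) and Lemma 4.2, $\bar U$ is the sum of the redundant pencils in $\bar I_2$.

Take a generator $x_i(x_j-x_l)$ of $W$ as in Lemma 1.6 a). Since $n\ge4$, there is a fourth index $m$. Put $a=x_j-x_l$ and $b=x_j-x_m$. Then $x_ia$ and $x_ib$ are independent elements of $W$, and
$$\kappa(x_ia,x_ib)=x_i\,(a\otimes x_ib-b\otimes x_ia)\in\bar T_1\bar Z_1.$$
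So each generator lies in a redundant pencil, and $W\subseteq\bar U$.

Conversely, a pencil not contained in $W$ has a basis $P,Q$ with $P\in W$ and $Q\notin W$. Since $\bar I_2=W\oplus kQ$ has no common zero, $Q$ vanishes at no point of $\Gamma$. Write any element of $\bar Z_1$ as $u\otimes Q+\sum u_t\otimes P_t$ with $P_t\in W$. Evaluating $uQ+\sum u_tP_t=0$ on $\Gamma$ shows that the linear form $u$ vanishes on $\Gamma$, so $u=0$.

Hence $\bar T_1\bar Z_1\subseteq\bar T_2\otimes W$. This space does not contain $P\otimes Q-Q\otimes P$, so the pencil is not redundant. Thus $\bar U\subseteq W$. ∎

Theorem B is the equivalence of (1) and (3) in the next statement.

**Theorem 4.4.** *For a non-hyperelliptic canonical curve $C\subseteq\mathbb P^{g-1}$ of genus $g\ge5$, the following are equivalent.*

1. *$\operatorname{ap}(C)=g-1$.*
2. *$C$ is the scheme-theoretic intersection of an integral surface and a quadric.*
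3. *$C$ satisfies i), ii) or iii) of Theorem B.*
4. *$C$ lies on an integral surface of degree $g-1$.*

*Proof.* The implications $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$ are Propositions 3.2, 3.1 and 4.1.

Assume (1). By Theorems 1.5 and 1.1, $I$ is generated by quadrics. We claim that some hyperplane $V\subseteq I_2$ has a zero set of dimension at least $2$.

If $g=5$, then $\dim I_2=3$, and any two independent quadrics of $I_2$ will do, since we are in $\mathbb P^4$.

If $g\ge6$, take $V=U$. For general $H$, the cubic $f_H$ is a sum of $g-1$ cubes, and by Lemma 1.4 these come from $g-1$ distinct points. By Proposition 4.3 and (1.2), $U$ is a hyperplane in $I_2$ and vanishes at these points. So its zero set meets a general $H$. A closed set of dimension at most $1$ misses a general $H$, and the claim follows.

Choose an integral surface $S$ in the zero set of $V$, and a quadric $Q\in I_2\setminus V$. Since $V$ and $Q$ generate $I$, the scheme $S\cap Q$ is a closed subscheme of $C$. It has dimension at least $1$, and $C$ is an integral curve. Hence $S\cap Q=C$, which is (2). ∎

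*Remark 4.5.* The condition of almost general position in Theorem B holds automatically. Let $C$ be birational to a plane sextic all of whose singular points, including infinitely near ones, are double. On the blow up at these $10-g$ points we have $C\in|-2K|$ and $C^2=4(g-1)>0$. Since $C$ is irreducible, $-K$ is nef, and the observation after Definition 2.3 applies.
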